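\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsthm,amsmath,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\res}{\mathord{\restriction}}
\newcommand{\cat}{{}^{\frown}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\Ult}{Ult}

\begin{document}

\title{Ultrapowers after Nonstationary Support Iterations of Prikry Forcings:
A Short Proof of the Gitik--Kaplan Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gitik and Kaplan showed that, after a nonstationary support iteration of Prikry
forcings, the ultrapower embedding of a normal measure restricts to an iterated
ultrapower of the ground model, and they described the iteration. We give a
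short, self-contained proof of their theorem. It does not use GCH.
\end{abstract}

\section*{Introduction}

Suppose that $W$ is a normal measure on $\kappa$ in a generic extension $V[G]$,
with ultrapower embedding $j_W\colon V[G]\to M[H]$. One would like to know when
$j_W\res V$ is an iterated ultrapower of $V$, and when $V$ can define it.
Schindler \cite{Sch} proved that it is an iteration if $V$ is the core model and
no inner model has a Woodin cardinal. Hamkins \cite{Ham} proved that it is
definable if the forcing has a gap below $\kappa$. Neither result covers
iterations of Prikry forcings over an arbitrary ground model. For these, Gitik
and Kaplan \cite[Theorems 0.1 and 3.1]{GK} proved the following theorem,
assuming GCH up to $\kappa$.

\begin{thm}\label{main}
Let $\kappa$ be a measurable limit of measurables, let $P$ be a nonstationary
support iteration of Prikry forcings below $\kappa$, and let $G\subseteq P$ be
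generic over $V$. Let $W\in V[G]$ be a normal measure on $\kappa$. Then
$U=W\cap V$ belongs to $V$, $j_W(\kappa)=j_U(\kappa)$, and $j_W\res V$ is an
iterated ultrapower of $V$ by normal measures of Mitchell order $0$.

The iteration starts with $U$ and continues for $j_U(\kappa)$ steps. Each step
is taken at the least measurable $\mu$ of the current model with
$\cf^V(\mu)>\kappa$. The image in $M$ of the measure applied there generates
the measure with which $H$ singularizes the image of $\mu$, and $\mu$ is a point
of the resulting Prikry sequence. If the sequence of ground model measures used
by the forcing belongs to $V$, then $M$ and $j_W\res V$ are definable in $V$.
\end{thm}

Related theorems for the full and Easton supports appear in \cite{Kap} and
\cite{GKeaston}. Benhamou and Goldberg \cite{BG} analyze the case of a discrete
set of measurables, where the forcing is a product.

The proof in \cite{GK} represents each element of an iterate by a function in
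$V$ applied to finitely many critical points, and pulls every density argument
back to $V$ along such a representation. This calls for nice sequences, trees of
clubs, admissible extensions and a Multivariable Fusion Lemma, which is applied
four times at each step. The proof also relies on the theorem of \cite{GKrest}
that no fresh subsets of $\kappa$ or $\kappa^+$ are added.

We replace this machinery by one induction hypothesis. Call an elementary
submodel $X$ of $M$ \emph{good} if $X\cap H$ meets every set in $X$ which is
dense and open for the direct extension order. The copy of $\Ult(V,U)$ in $M$ is
good, and increasing unions of good models are trivially good. If $X$ is good,
then the least ordinal missing from $X$ is a Prikry point for a measure in $X$.
Adjoining it amounts to taking the ultrapower by that measure, and the result is
good again. So only one critical point is ever considered at a time. We also
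prove $W\cap V\in V$ directly, without fresh sets. Only textbook facts on
forcing, ultrapowers and ordinary Prikry forcing are assumed.

Several ingredients have earlier sources. Fusion for nonstationary supports is
due to Friedman and Magidor \cite{FM}, and for Prikry-type iterations to
Ben-Neria and Unger \cite{BU}. The use of a normal measure to glue initial
segments of conditions occurs in \cite[Section 2]{GKfresh}.
Lemma \ref{bounding} adapts the usual proof of the Prikry property for
iterations \cite{Git,GKfresh}. Lemma \ref{onestep} is a one-variable relative of
the inductive step of the Multivariable Fusion Lemma. Lemma \ref{restrict} uses a
splitting argument of the kind developed for the approximation property by
Hamkins, Mitchell and Unger \cite{Ham,Mit,Ung}. The passage from filters for the
direct extension order to Prikry generics over iterates is familiar from work on
the Bukovsk\'y--Dehornoy phenomenon; see \cite{FH} and the account of
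Merimovich's results in \cite{Hay}. Hulls are used in a related way in
\cite{BG}.

Section 1 contains the density lemmas, and Section 2 identifies the normal
measures of $V[G]$. In Section 3 we prove that $j_W\res V$ is an iterated
ultrapower. In Section 4 we compute its critical points and its length.

\section{The Forcing}

Let $\Delta$ be the set of measurables below $\kappa$. The first two sections use
only the measurability of $\kappa$, so their results also hold with any
$\delta\in\Delta$ in place of $\kappa$. As in \cite{GK}, $q\geq p$ means that $q$
is stronger than $p$.

\begin{defn}
For $\delta\in\Delta$, let $\dot U^*_\delta$ be a $P_\delta$-name for a normal
measure on $\delta$, and let $\dot Q_\delta$ name the Prikry forcing with
$\dot U^*_\delta$. For $\alpha\leq\kappa$, a condition in $P_\alpha$ is a
function $p$ such that:
\begin{enumerate}
\item its domain $\supp(p)$ is a subset of $\Delta\cap\alpha$ which is
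nonstationary in every inaccessible $\leq\alpha$;
\item for $\delta\in\supp(p)$, $p(\delta)$ is a $P_\delta$-name for a condition
in $\dot Q_\delta$.
\end{enumerate}
We put $q\geq p$ if $\supp(p)\subseteq\supp(q)$ and there is a finite set $b$
such that, for $\delta\in\supp(p)$, $q\res\delta$ forces $q(\delta)\geq p(\delta)$,
and forces $q(\delta)\geq^*p(\delta)$ unless $\delta\in b$. We write
$q\geq_\nu p$ if $b$ can be taken to be a subset of $\nu$. The direct extension
order $\geq^*$ is $\geq_0$. Finally, $P=P_\kappa$.
\end{defn}

In \cite{GK}, conditions are padded with trivial coordinates. The two
presentations agree on the dense set of conditions whose coordinates in the
support are all forced to be nontrivial. Names are chosen canonically, so
$|P_\nu|$ is below the least inaccessible above $\nu$.

If $q\geq p$, then $q\geq_\nu p$ for all large $\nu<\kappa$. For $r\in P_\nu$
with $r\geq p\res\nu$, let $r\cat p$ be the result of replacing $p\res\nu$ by $r$
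in $p$. We write $G_\nu$ for the generic induced on $P_\nu$. If $p\in G$ and
$r\in G_\nu$, then $r\cat p\in G$. For $\delta\in\supp(p)$, let
$\dot\nu^p_\delta$ name the \emph{next Prikry point}, that is, the first point of
the Prikry sequence of $\delta$ after the stem of $p(\delta)$. It is a
$P_{\delta+1}$-name, and its value is unchanged by direct extensions of $p$.

Two operations on conditions will be used throughout.

\medskip\noindent\emph{Closure.} Let $\nu\notin\Delta$. Consider a
$\leq^*$-increasing sequence of conditions with a common restriction to $\nu$,
whose length is below the least inaccessible above $\nu$. It has a
$\leq^*$-upper bound with the same restriction: take the union of the supports,
and intersect the measure one sets at each coordinate above $\nu$.

\medskip\noindent\emph{Mixing.} Suppose that the conditions $q_u\geq_\nu p$,
$u\in I$, have pairwise incompatible restrictions to $\nu$. Then there is
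$p'\geq^*p$ such that
\[
p'\res\nu=p\res\nu\qquad\text{and}\qquad (q_u\res\nu)\cat p'\geq^*q_u
\quad\text{for all }u\in I.
\]
Indeed, for $\delta\geq\nu$ in the union of the supports, let $p'(\delta)$ name
$q_u(\delta)$ if $q_u\res\delta\in\dot G_\delta$, and $p(\delta)$ if there is no
such $u$; an undefined coordinate is read as trivial. The support is legitimate
because $|I|\leq|P_\nu|$. We say that the $q_u$ are \emph{mixed into $p$ above
$\nu$}.

\medskip
Recall that a normal measure on $\kappa$ has Mitchell order $0$ exactly when it
does not contain $\Delta$, and that every measurable carries such a measure.

\begin{lemma}[Fusion]\label{fusion}
Let $U$ be a normal measure of order $0$ on $\kappa$, let $B\in U$, and let
$p\in P$. For $\nu\in B$, let $D_\nu\subseteq P$ be a $\leq^*$-open set such that
every $p'\geq^*p$ has a $\geq_\nu$-extension in $D_\nu$. Then there is $q\geq p$
with
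\[
\{\nu\in B : q\in D_\nu\}\in U .
\]
If each $D_\nu$ is $\leq^*$-dense above $p$, we can take $q\geq^*p$.
\end{lemma}

\begin{proof}
Assume $B\cap\Delta=\emptyset$. We build a $\leq^*$-increasing sequence
$\langle p_i:i\leq\kappa\rangle$ with $p_0=p$, and an increasing continuous
sequence $\langle\nu_i:i\leq\kappa\rangle$, such that $\nu_i\notin\supp(p_i)$ and
$p_l\res(\nu_i+1)=p_i\res(\nu_i+1)$ for $i<l$. Once $p_i$ is defined, fix a club
$C_i$ disjoint from its support. For nonlimit $i$, choose
$\nu_i\in\bigcap_{l\leq i}C_l$ above the earlier $\nu_l$.

If $\nu=\nu_i\in B$, choose $q_\nu\geq_\nu p_i$ in $D_\nu$, and obtain $p_{i+1}$
by mixing $q_\nu$ into $p_i$ above $\nu$. Otherwise let $p_{i+1}=p_i$. At a limit
$i$, the earlier conditions stabilize below $\nu_i$. None has $\nu_i$ in its
support, as $\nu_i\in C_l$ for $l<i$ (or $\nu_i=\kappa$). Above $\nu_i$ we take
coordinatewise bounds, which exist since $i\leq\nu_i$. The resulting $p_i$ is a
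condition, because its support misses the club $\{\nu_l:l<i\}$ of $\nu_i$.

Now $q_\nu$ is defined for $U$-almost all $\nu$, with
$q_\nu\res\nu\geq p_\kappa\res\nu$. Let $q=[\nu\mapsto q_\nu\res\nu]_U$. Then
$q\in j_U(P)_\kappa=P$ and $q\geq j_U(p_\kappa)\res\kappa=p_\kappa$. Since
$j_U(q)\res\kappa=q$, almost every $\nu$ satisfies $q\res\nu=q_\nu\res\nu$ and
$q\geq_\nu p_\kappa$. For such $\nu$,
\[
q\geq^*(q_\nu\res\nu)\cat p_\kappa\geq^*q_\nu ,
\]
so $q\in D_\nu$. If every $q_\nu$ was chosen as a direct extension, then
$q\geq^*p_\kappa$.
\end{proof}

\begin{lemma}[Covering]\label{covering}
Let $\dot f$ name a function from $\kappa$ into $V$. Every condition has a direct
extension which forces $\operatorname{ran}(\dot f)\subseteq Z$ for some $Z\in V$
with $|Z|\leq\kappa$. In particular, an ordinal has cofinality above $\kappa$ in
$V$ if and only if it does in $V[G]$.
\end{lemma}

\begin{proof}
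For $\nu\notin\Delta$, let $D_\nu$ be the set of $p$ with the following property:
if $\xi<\nu$ and $q\geq_\nu p$ decides $\dot f(\xi)$, then so does
$(q\res\nu)\cat p$. This set is $\leq^*$-open. To see that it is $\leq^*$-dense,
run through the pairs $(r,\xi)\in P_\nu\times\nu$, using closure at limits. If
the current condition has a $\geq_\nu$-extension $q$ with $q\res\nu=r$ which
decides $\dot f(\xi)$, mix one such $q$ into it above $\nu$.

By Lemma \ref{fusion}, every condition has a direct extension $p$ which lies in
$D_\nu$ for unboundedly many $\nu$. Any value of $\dot f(\xi)$ forced by an
extension of $p$ is then forced by some $r\cat p$, with $r\in P_\nu$ and
$\nu<\kappa$. There are at most $\kappa$ such values.
\end{proof}

Ordinary Prikry forcing on $\delta$ is $\delta^+$-c.c., and any name for an
ordinal below a fixed $\theta<\delta$ is decided by a direct extension. The same
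is true of a name which $\langle t,A\rangle$ forces to be below the next Prikry
point: decide it by a direct extension $\langle t\cat\nu,A_\nu\rangle$ for each
$\nu\in A$, press down, and take the diagonal intersection. The next lemma
transfers these facts to $P$.

\begin{lemma}[Bounding]\label{bounding}
Let $\theta$ be an infinite regular cardinal, let $\tau$ name an ordinal below
$\theta$, and let $p\in P$.
\begin{enumerate}
\item Some $q\geq_{\theta+1}p$ decides $\tau$.
\item If $\theta\notin\supp(p)$, or if $p\Vdash\tau<\dot\nu^p_\theta$, then some
$q\geq^*p$ forces $\tau\leq\beta$ for some $\beta<\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\gamma\leq\kappa$, a \emph{$\gamma$-witness} is a condition $q\geq_\gamma p$
which decides $\tau$ if $\gamma>\theta$, and forces a fixed bound below $\theta$
on $\tau$ if $\gamma\leq\theta$. Let $\varphi_\gamma$ be the
$P_\gamma$-statement that $q\res\gamma\in\dot G_\gamma$ for some $\gamma$-witness
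$q$. Choose $p^*\geq^*p$ with the same support such that each $p^*(\delta)$ is
forced to decide $\varphi_{\delta+1}$. Take any generic $G$ containing $p^*$.

Clearly $\varphi_\kappa$ holds. If $\gamma$ is a limit and $\varphi_\gamma$
holds, then the same witness gives $\varphi_{\gamma'}$ for all large
$\gamma'<\gamma$. We show that $\varphi_{\delta+1}$ implies $\varphi_\delta$,
provided that $\delta\neq\theta$ or the hypothesis of (2) holds. Part (1), which
is trivial for $\theta\geq\kappa$, then follows by considering the least
$\gamma>\theta$ for which $\varphi_\gamma$ holds. Part (2) follows by considering
the least such $\gamma$ altogether.

If $\delta\notin\supp(p)$, every $(\delta+1)$-witness is a $\delta$-witness.
Otherwise, work in $V[G_\delta]$, where $p^*(\delta)$ forces
$\varphi_{\delta+1}$. Let $\dot\beta$ be a $Q_\delta$-name for the value (if
$\delta\geq\theta$) or the bound (if $\delta<\theta$) given by a
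$(\delta+1)$-witness whose restriction is in $\dot G_{\delta+1}$. There are
$a\geq^*p^*(\delta)$ and $\beta<\theta$ as follows.
\begin{itemize}
\item If $\delta>\theta$, then $a\Vdash\dot\beta=\beta$.
\item If $\delta=\theta$, then again $a\Vdash\dot\beta=\beta$, since $\dot\beta$
is forced to be below the next Prikry point.
\item If $\delta<\theta$, then $a\Vdash\dot\beta\leq\beta$. Here we use the chain
condition, and the fact that $\cf(\theta)>\delta$ in $V[G_\delta]$ by
Lemma \ref{covering}.
\end{itemize}
Let $r\in G_\delta$ extend $p\res\delta$ and force this about a name $\dot a$,
and put $s=r\cat\dot a\cat p$. Densely many $u\geq s\res(\delta+1)$ in
$P_{\delta+1}$ extend the restriction of a $(\delta+1)$-witness $q_u$ which forces
$\tau=\beta$ (respectively, $\tau\leq\beta$). Take a maximal antichain of such
$u$, and mix the conditions $u\cat q_u$ into $s$ above $\delta+1$. The result is
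a $\delta$-witness whose restriction to $\delta$ is $r$.
\end{proof}

For $\theta=\omega$, part (1) is the Prikry property of $P$.

\begin{corollary}\label{reduction}
Let $\theta<\kappa$ be an infinite regular cardinal and let $\dot f$ name a
function from $\theta$ to $\theta$. Every condition has a direct extension which
forces $\dot f=\dot g$ for some $P_{\theta+1}$-name $\dot g$.
\end{corollary}

\begin{proof}
Fix $p$ and $\xi<\theta$. By Lemma \ref{bounding}(1), the restrictions to
$\theta+1$ of conditions $q\geq_{\theta+1}p$ deciding $\dot f(\xi)$ are dense
above $p\res(\theta+1)$. Mixing along a maximal antichain reduces $\dot f(\xi)$
to a $P_{\theta+1}$-name. By closure, we can do this for every $\xi$ in turn.
\end{proof}

The last lemma of this section lets a dense set depend on the next Prikry point.

\begin{lemma}\label{onestep}
Let $\delta\in\Delta$, let $F$ be a normal measure of order $0$ on $\delta$, and
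let $D_\nu\subseteq P$ be $\leq^*$-dense open for $\nu<\delta$. Let $E$ be the set
of $p$ such that $\delta\in\supp(p)$ and, for some
$\langle q_\nu:\nu<\delta\rangle\in\prod_{\nu<\delta}D_\nu$,
\[
p\Vdash\text{``if }F\subseteq\dot U^*_\delta\text{, then }
q_{\dot\nu^p_\delta}\in\dot G\text{''}.
\]
Then $E$ is $\leq^*$-dense open.
\end{lemma}

\begin{proof}
Openness is clear. Let $p$ be given; we may assume that $\delta\in\supp(p)$, say
$p(\delta)=\langle\dot t,\dot A\rangle$. Let $p^\nu$ be obtained from $p$ by
changing this coordinate to a name for
$\langle\dot t\cat\nu,\dot A\setminus(\nu+1)\rangle$ if $\nu\in\dot A$, and for
$p(\delta)$ otherwise. Each set
\[
\{q\res\delta : q\in D_\nu,\ q\geq^*p^\nu\}
\]
is $\leq^*$-open in $P_\delta$ and $\leq^*$-dense above $p\res\delta$.
Lemma \ref{fusion}, applied to $P_\delta$ and $F$, gives $r\geq^*p\res\delta$ and
$B\in F$ such that for each $\nu\in B$ there is $q_\nu\in D_\nu$ with
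$q_\nu\geq^*p^\nu$ and $q_\nu\res\delta=r$. Let $\dot A_\nu$ be the measure one
set of $q_\nu(\delta)$. For $\nu\notin B$, choose $q_\nu\in D_\nu$ arbitrarily.

Let $\dot A^*$ name $\dot A\cap B\cap\triangle_{\nu\in B}\dot A_\nu$ if
$B\in\dot U^*_\delta$, and $\dot A$ otherwise. Put
$p'=r\cat\langle\dot t,\dot A^*\rangle\cat p$. Suppose that $p'\in G$ and
$F\subseteq U^*_\delta$, and let $\nu$ be the next Prikry point. Then
$\nu\in A\cap B$, so $q_\nu(\delta)$ has stem $t\cat\nu$, and all later Prikry
points lie in $A_\nu$. Hence $q_\nu\res(\delta+1)\in G_{\delta+1}$.

It remains to deal with the coordinates above $\delta$. Consider the
$u\geq p'\res(\delta+1)$ in $P_{\delta+1}$ which, for some $\nu(u)\in B$, force
$\dot\nu^p_\delta=\nu(u)$ and extend $q_{\nu(u)}\res(\delta+1)$. Take a maximal
antichain $I$ among them, and mix the conditions $u\cat q_{\nu(u)}$, $u\in I$,
into $p'$ above $\delta+1$. This gives $p^*\geq^*p$. If $p^*\in G$ and
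$F\subseteq U^*_\delta$, then $G_{\delta+1}$ contains some $u\in I$, by the
previous paragraph. So $G$ contains $u\cat p^*$, which extends $q_{\nu(u)}$. Thus
$p^*\in E$.
\end{proof}

\section{Normal Measures in the Extension}

The following is Theorem 2.1 of \cite{GK}, here without GCH. Applied to
$P_\delta$, it also shows that names $\dot U^*_\delta$ exist.

\begin{thm}\label{measures}
If $W\in V[G]$ is a normal measure on $\kappa$, then $W\cap V$ belongs to $V$ and
is a normal measure of order $0$ there. Conversely, every normal measure of order
$0$ on $\kappa$ in $V$ generates a normal measure in $V[G]$.
\end{thm}

\begin{lemma}\label{restrict}
If $p$ forces that $\dot W$ is a $\kappa$-complete ultrafilter on $\kappa$, then
some extension of $p$ decides ``$A\in\dot W$'' for every $A\subseteq\kappa$ in $V$.
\end{lemma}

\begin{proof}
We may assume $\Delta\neq\emptyset$. Call a condition \emph{$\nu$-stable} if no
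two of its $\geq_\nu$-extensions decide a statement ``$A\in\dot W$'', with
$A\in V$, in opposite ways. This property is $\leq^*$-open. A condition which is
$\nu$-stable for unboundedly many $\nu$ is as required. So by Lemma \ref{fusion},
it suffices to show that for $\nu\notin\Delta$ above $\min\Delta$, every
$p'\geq^*p$ has a $\nu$-stable $\geq_\nu$-extension.

Run through all $r\geq p'\res\nu$ in $P_\nu$, directly extending $p'$ above $\nu$
and using closure at limits. Let $s$ be the current condition at step $r$. If
$r\cat s$ is $\nu$-stable, do nothing. Otherwise choose a set $A_r$ and
conditions $q^r_0,q^r_1\geq_\nu r\cat s$ which disagree about $A_r$. Since
$P_\nu$ is atomless, we can arrange that their restrictions $r_0,r_1$ to $\nu$
are incompatible. Mix both conditions into $s$ above $\nu$. Let $s^*$ be the
final condition.

Fewer than $\kappa$ sets $A_r$ were chosen. So $p$ forces that some point
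$\xi<\kappa$ satisfies $A_r\in\dot W\leftrightarrow\xi\in A_r$ for all of them.
Take $q\geq s^*$ deciding such a point. Then $q$ decides every statement
``$A_r\in\dot W$''. Now let $r=q\res\nu$. If $A_r$ had been chosen, then
$r_0\cat q$ and $r_1\cat q$ would be extensions of $q$ which disagree about
$A_r$, because they extend $q^r_0$ and $q^r_1$. So nothing was done at step $r$,
and $r\cat s^*$ is $\nu$-stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{measures}]
By Lemma \ref{restrict}, $W\cap V\in V$, and it is clearly a normal measure
there. It omits $\Delta$, since $W$ concentrates on regular cardinals of $V[G]$.

Conversely, let $U$ have order $0$ and let $\dot f$ name a regressive function on
$\kappa$. For infinite regular $\nu\notin\Delta$, every condition has a
$\geq_\nu$-extension deciding $\dot f(\nu)$, by Lemma \ref{bounding}(1). By
Lemma \ref{fusion}, some $p\in G$ decides $\dot f(\nu)$ for $U$-almost all $\nu$.
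Thus every regressive function in $V[G]$ is constant on a set in $U$, and so $U$
generates a normal measure.
\end{proof}

\section{The Restriction $j_W\res V$ as an Iteration}

Fix a normal measure $W\in V[G]$ on $\kappa$. Write $j=j_W\colon V[G]\to M[H]$,
where $H=j(G)$, and let $U=W\cap V$. By Theorem \ref{measures}, for each
$\delta\in\Delta$ the measure $U_\delta=U^*_\delta\cap V$ lies in $V$ and has
order $0$. Let $\mathcal U=\langle U_\delta:\delta\in\Delta\rangle\in V[G]$. For
$\delta\in j(\Delta)$ we use the same notation in $M[H]$. Thus
$U^*_\delta\in M[H_\delta]$ is the measure used at $\delta$, and
$U_\delta=j(\mathcal U)(\delta)\in M$. Let $c_\delta$ be the Prikry sequence which
$H$ adds to $\delta$.

\begin{thm}\label{iteration}
There are $\Theta\leq j(\kappa)$ and a linear iteration
$\langle M_\alpha,j_{\alpha,\beta}:\alpha\leq\beta\leq\Theta\rangle$, with
$M_0=\Ult(V,U)$, $M_{\alpha+1}=\Ult(M_\alpha,F_\alpha)$ and direct limits at limit
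stages, such that $M_\Theta=M$ and $j\res V=j_{0,\Theta}\circ j_U$. Put
$j_\alpha=j_{0,\alpha}\circ j_U$ and $k_\alpha=j_{\alpha,\Theta}$. For
$\alpha<\Theta$, the following hold.
\begin{enumerate}[label=(\Alph*)]
\item The ordinals $\mu_\alpha=\crit(k_\alpha)$ are strictly increasing and lie
between $\kappa$ and $j(\kappa)$.
\item $F_\alpha=\{A\in\mathcal P(\mu_\alpha)^{M_\alpha}:\mu_\alpha\in k_\alpha(A)\}$.
It belongs to $M_\alpha$, where it is a normal measure of order $0$.
\item $k_\alpha(F_\alpha)=j(\mathcal U)(k_\alpha(\mu_\alpha))$.
\item $\mu_\alpha$ belongs to the Prikry sequence of $k_\alpha(\mu_\alpha)$ in
$M[H]$.
\end{enumerate}
\end{thm}

The models $M_\alpha$ will be transitive collapses of submodels of $M$. A
\emph{hull} is a class of the form
\[
X=\{j(f)(a): f\in V,\ f\colon\kappa^{<\omega}\to V,\ a\in S^{<\omega}\},
\]
where $\kappa\in S\subseteq j(\kappa)$. By the Tarski--Vaught test, $X\prec M$.
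Adding an ordinal $\lambda$ to $S$ gives the hull
\[
X(\lambda)=\{f(\lambda): f\in X\text{ is a function and }
\lambda\in\operatorname{dom}f\}.
\]
Let $X_0$ be the hull given by $S=\{\kappa\}$. It is isomorphic to $\Ult(V,U)$.
Every element of $M[H]$ has the form $j(g)(\kappa)$ with $g\in V[G]$. Taking a
name for $g$, we see that
\begin{equation}\label{names}
\text{every element of $M[H]$ is $\tau^H$ for some $j(P)$-name $\tau\in X_0$.}
\end{equation}

\begin{defn}
A hull $X$ is \emph{good} if $D\cap X\cap H\neq\emptyset$ whenever $D\in X$ is a
$\leq^*$-dense open subset of $j(P)$.
\end{defn}

\begin{lemma}\label{base}
$X_0$ is good.
\end{lemma}

\begin{proof}
Write $D=j(\nu\mapsto D_\nu)(\kappa)$, where each $D_\nu$ is $\leq^*$-dense open
in $P$. By Lemma \ref{fusion} and genericity, some $p\in G$ lies in $D_\nu$ for
$U$-almost all $\nu$. Then $j(p)\in D\cap X_0\cap H$.
\end{proof}

The next lemma is the whole inductive step. In its proof, the results of the
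previous sections are applied inside $M$.

\begin{lemma}\label{step}
Let $X\neq M$ be a good hull. Let $\lambda$ be the least ordinal not in $X$, and
let $\delta$ be the least ordinal in $X$ above $\lambda$.
\begin{enumerate}
\item $\delta\in j(\Delta)$ and $\lambda\in c_\delta$.
\item If $\dot B\in X$ is a $j(P)_\delta$-name and $\dot B^H\in U^*_\delta$, then
$\lambda\in\dot B^H$.
\item $U_\delta\in X$.
\item $X(\lambda)$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
An elementary submodel containing all the ordinals is all of $M$, so $\lambda$
exists. It is the critical point of the inverse of the transitive collapse of
$X$, and $\delta$ is its image. So $\delta$ is regular in $M$, and
$X\cap\delta=\lambda$. By \eqref{names}, $\lambda=\tau^H$ for some $\tau\in X$,
which we may assume names an ordinal below $\delta$.

(1) Suppose that $\delta\notin j(\Delta)$. By Lemma \ref{bounding}(2) and
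goodness, some $p\in X\cap H$ forces $\tau\leq\beta$ for some $\beta<\delta$. The
least such $\beta$ is in $X$, so $\lambda\leq\beta<\lambda$, which is absurd.

Thus $\delta\in j(\Delta)$. Choose $\xi<\lambda$ above the finite set
$c_\delta\cap\lambda$. Let $D_0\in X$ be the set of $p$ such that
$\delta\in\supp(p)$ and, for some $\beta<\delta$,
\[
p\Vdash\ \xi<\dot\nu^p_\delta\ \text{ and }\
(\tau\leq\beta\ \text{ or }\ \dot\nu^p_\delta\leq\tau).
\]
This set is $\leq^*$-open. It is also $\leq^*$-dense: remove $\xi+1$ from the
measure one set at $\delta$, and apply Lemma \ref{bounding}(2) to the name which
equals $\tau$ if $\tau<\dot\nu^p_\delta$, and $0$ otherwise. We claim that
\begin{equation}\label{next}
(\dot\nu^p_\delta)^H=\lambda\qquad\text{for every }p\in D_0\cap X\cap H.
\end{equation}
Indeed, this Prikry point is above $\xi$, so it is at least $\lambda$. It is at
most $\lambda$, because $\beta$ can be taken in $X$, which rules out
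$\tau^H\leq\beta$. By goodness such a $p$ exists, so $\lambda\in c_\delta$.

(2) We may assume that $\dot B$ is forced to be in $\dot U^*_\delta$. The set of
$p\in D_0$ which force $\dot\nu^p_\delta\in\dot B$ is then $\leq^*$-dense open.
Apply goodness and \eqref{next}.

(3) Apply Lemma \ref{covering} to $j(P)_\delta$ and the name for $U_\delta$. By
goodness, there is a sequence $\langle z_i:i<\delta\rangle\in X$ in which
$U_\delta$ occurs. Its least index is $\sigma^H$ for a $j(P)_\delta$-name
$\sigma\in X$. By (2), $\lambda\in\delta\setminus(\sigma^H+1)$. So
$\sigma^H<\lambda$, whence $\sigma^H\in X$ and $U_\delta\in X$.

(4) Let $D\in X(\lambda)$ be $\leq^*$-dense open. Then $D=D'_\lambda$ for a
sequence $\langle D'_\nu:\nu<\delta\rangle\in X$ of $\leq^*$-dense open sets. Let
$E$ be given by Lemma \ref{onestep} for this sequence and $F=U_\delta$. By (3),
$E\in X$. Choose $p\in E\cap D_0\cap X\cap H$, and a sequence
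$\langle q_\nu:\nu<\delta\rangle\in X$ witnessing $p\in E$. By \eqref{next},
$q_\lambda\in H$. So $q_\lambda\in D\cap X(\lambda)\cap H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iteration}]
Start with $X_0$. If $X_\alpha\neq M$, let $\mu_\alpha$ be the least ordinal not
in $X_\alpha$, and put $X_{\alpha+1}=X_\alpha(\mu_\alpha)$. At limits take unions,
which obviously preserve goodness. By Lemmas \ref{base} and \ref{step}, every
$X_\alpha$ is a good hull and $\kappa<\mu_\alpha<j(\kappa)$. The $\mu_\alpha$ are
strictly increasing, so $X_\Theta=M$ for some $\Theta\leq j(\kappa)$.

Let $k_\alpha\colon M_\alpha\to X_\alpha$ be the inverse of the transitive
collapse, and let $j_{\alpha,\beta}=k_\beta^{-1}\circ k_\alpha$. Then
$M_0=\Ult(V,U)$, $k_0\circ j_U=j\res V$, and $k_\Theta$ is the identity on $M$.
The unions at limit stages collapse to direct limits.

For $\alpha<\Theta$, let $\delta=k_\alpha(\mu_\alpha)$. By Lemma \ref{step}(3) we
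can define $F_\alpha=k_\alpha^{-1}(U_\delta)$, a normal measure of order $0$ in
$M_\alpha$. By Lemma \ref{step}(2), it is the measure derived from $k_\alpha$.
Hence $[f]_{F_\alpha}\mapsto k_\alpha(f)(\mu_\alpha)$ is an isomorphism of
$\Ult(M_\alpha,F_\alpha)$ onto $X_\alpha(\mu_\alpha)$. So this ultrapower is
$M_{\alpha+1}$, with embedding $j_{\alpha,\alpha+1}$. This proves (A)--(C), and
(D) is Lemma \ref{step}(1).
\end{proof}

\section{The Critical Points and the Length of the Iteration}

We keep the notation of Theorem \ref{iteration}. For $\alpha\leq\Theta$, let
$\bar\mu_\alpha=\sup(\{\kappa\}\cup\{\mu_\beta:\beta<\alpha\})$. The following
theorem completes the proof of Theorem \ref{main}.

\begin{thm}\label{description}
\leavevmode
\begin{enumerate}
\item For $\alpha<\Theta$, $\mu_\alpha$ is the least measurable $\mu$ of
$M_\alpha$ with $\cf^V(\mu)>\kappa$. It equals $\bar\mu_\alpha$ if
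$\bar\mu_\alpha$ is such a measurable, and is otherwise the least measurable of
$M_\alpha$ above $\bar\mu_\alpha$.
\item $\Theta=j(\kappa)=j_U(\kappa)$.
\item If $\mathcal U\in V$, then $F_\alpha=j_\alpha(\mathcal U)(\mu_\alpha)$ for
all $\alpha<\Theta$, and $M$ and $j\res V$ are definable in $V$.
\end{enumerate}
\end{thm}

By Lemma \ref{covering}, the statement $\cf(\lambda)>\kappa$ has the same meaning
in $V$ and in $V[G]$, so we drop the superscript.

\begin{lemma}\label{cofcrit}
$\cf(\mu_\alpha)>\kappa$ for every $\alpha<\Theta$.
\end{lemma}

\begin{proof}
Let $\delta=k_\alpha(\mu_\alpha)$. The measure $U^*_\delta$ concentrates on
regular cardinals of $M[H_\delta]$, so $\mu_\alpha$ is one of them, by
Lemma \ref{step}(2). By Corollary \ref{reduction}, every function from
$\mu_\alpha$ to $\mu_\alpha$ in $M[H]$ lies in $M[H_\delta]$. Thus $\mu_\alpha$ is
regular in $M[H]$, which is closed under $\kappa$-sequences in $V[G]$.
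\end{proof}

The next lemma contains Lemma 4.6 of \cite{GK} for this iteration.

\begin{lemma}\label{cofreg}
If $\alpha\leq\Theta$ and $\lambda>\bar\mu_\alpha$ is regular in $M_\alpha$, then
$\cf(\lambda)>\kappa$.
\end{lemma}

\begin{proof}
Take $\kappa$ many ordinals below $\lambda$ in $V[G]$. Each has the form
$j_\alpha(f)(a)$, with $f\in V$ and $a\in(\bar\mu_\alpha+1)^{<\omega}$. By
Lemma \ref{covering}, the functions involved all occur in a single sequence
$\langle g_i:i<\kappa\rangle\in V$. So our ordinals belong to
\[
\lambda\cap\{j_\alpha(g_i)(a): i<\kappa,\ a\in(\bar\mu_\alpha+1)^{<\omega}\}.
\]
This set is in $M_\alpha$ and has size at most $|\bar\mu_\alpha|$ there, so it is
bounded in $\lambda$.
\end{proof}

\begin{lemma}\label{samekappa}
$j(\kappa)=j_U(\kappa)$.
\end{lemma}

\begin{proof}
Put $\kappa^*=j_U(\kappa)$, so that $\kappa^*\leq k_0(\kappa^*)=j(\kappa)$. By
\eqref{names}, Lemma \ref{bounding}(2) and the goodness of $X_0$, the set
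$k_0[\kappa^*]$ is cofinal in $j(\kappa)$. It therefore suffices to show that
$k_0(\theta)<\kappa^*$ for every $\theta\in(\kappa,\kappa^*)$ which is regular in
$M_0$.

In $M_0$, let $R=j_U(P)_{\theta+1}$ and let $S$ be the set of nice $R$-names for
ordinals below $\theta$. Both have size less than $\kappa^*$ there. By
\eqref{names}, Corollary \ref{reduction} and goodness, the map
$\sigma\mapsto k_0(\sigma)^H$ sends $S$ onto $k_0(\theta)$. Let
\[
K=\{r\in R: j_U(p)\res(\theta+1)\geq_\kappa r\text{ for some }p\in G\}.
\]
This is a filter in $(R,\leq_\kappa)$, because $p'\geq p$ implies
$j_U(p')\geq_\kappa j_U(p)$. It is generic over $M_0$. Indeed, if $D\in M_0$ is
dense open in $(R,\leq_\kappa)$, write
\[
\{q\in j_U(P):q\res(\theta+1)\in D\}=[\nu\mapsto D_\nu]_U .
\]
By \L o\'s's theorem, Lemma \ref{fusion} applies to the sets $D_\nu$. It gives
$p\in G$ with $j_U(p)\res(\theta+1)\in D$.

By the Prikry property, for any $\sigma,\sigma'\in S$ some member of $K$ decides
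``$\sigma<\sigma'$''. The decision is correct about $k_0(\sigma)^H$ and
$k_0(\sigma')^H$, since $k_0[K]\subseteq H_{k_0(\theta)+1}$. So $M_0[K]$ contains
a prewellordering of $S$ of length $k_0(\theta)$. As $\kappa^*$ remains a cardinal
in this small generic extension, $k_0(\theta)<\kappa^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{description}]
(1) If $\mu<\mu_\alpha$ is measurable in $M_\alpha$, then $\mu=k_\alpha(\mu)$
belongs to $j(\Delta)$, so it has countable cofinality in $V[G]$. Together with
Lemma \ref{cofcrit}, this proves the first assertion. The second follows from
Lemma \ref{cofreg}, since $\mu_\alpha\geq\bar\mu_\alpha$.

(2) Let $\delta\in j(\Delta)$ be above $\kappa$. It has countable cofinality in
$V[G]$, so it is not one of the $\mu_\beta$. Let $\alpha$ be least such that
$\alpha=\Theta$ or $\mu_\alpha>\delta$. Then $k_\alpha$ fixes $\delta$, so
$\delta$ is regular in $M_\alpha$, and Lemma \ref{cofreg} gives
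$\delta=\bar\mu_\alpha$. Thus $\delta$ is a limit of critical points. In
particular, a critical point lies between any two consecutive members of
$j(\Delta)$ above $\kappa$. These members have order type $j(\kappa)$, so
$\Theta\geq j(\kappa)$. Now use Theorem \ref{iteration} and
Lemma \ref{samekappa}.

(3) If $\mathcal U\in V$, then $k_\alpha(j_\alpha(\mathcal U))=j(\mathcal U)$, and
(C) gives $F_\alpha=j_\alpha(\mathcal U)(\mu_\alpha)$. By (1) and (2), the
iteration is then defined by recursion in $V$ from $U$ and $\mathcal U$.
\end{proof}

\end{document}
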